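\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CX}{\mathfrak{X}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\pr}{\mathrm{pr}}

\title{Morita equivalence of holonomy groupoids by conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garmendia and Zambon proved that Hausdorff Morita equivalent singular foliations have Morita equivalent holonomy groupoids. We give a simpler proof, which includes the smooth statements for leaves and for projective foliations. Each point of an equivalence $M\leftarrow P\to N$ defines an arrow from $M$ to $N$ in the groupoid of all bisubmersions of $M\sqcup N$. Conjugating by these arrows gives the required isomorphism and its inverse.
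\end{abstract}

\section*{Introduction}

This paper reproves the main theorem of Garmendia's thesis \cite[Thm.~4.5.1]{Gar}, which comes from joint work with Zambon \cite{GZ}. No result of those two works is used.

\subsection*{The structure}

In \S\ref{sec:bisub} we prove two lemmas on bisubmersions. In \S\ref{sec:hol} and \S\ref{sec:smooth} we set up the holonomy groupoid and its smooth structures. These three sections are mostly known material. We include proofs because we need manifolds whose components have different dimensions. The new argument is in \S\ref{sec:ME}.

\subsection*{The motivation}

Androulidakis and Skandalis \cite{AS09} attached a holonomy groupoid $\CH(\CF)$ to every singular foliation $\CF$. Its Morita invariance is deduced in \cite{GZ,Gar} from the isomorphism
\begin{equation}\label{eq:pull}
\CH(\pi^{-1}\CF)\cong\pi^{-1}\CH(\CF),
\end{equation}
where $\pi$ is a surjective submersion with connected fibres. This isomorphism is also stated, without proof, in \cite[Rem.~2.1]{AS19}.

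The proof in \cite[\S\S4.1--4.3]{Gar} works with atlases of bisubmersions. It pulls back an atlas, checks that the result is an atlas, and matches the equivalence relations on the two. It then compares the new atlas with a path holonomy atlas, by subdividing flows and by a connectedness argument. Further lemmas follow the smooth structures through both identifications. Garmendia and Villatoro \cite{GV} later described $\CH(\CF)$ by paths and obtained morphisms induced by submersions. To use that description one needs their comparison theorem with the construction of \cite{AS09}.

Our starting point is the larger groupoid of \emph{all} bisubmersions, introduced in \cite{AS09} following ideas of Bigonnet and Pradines. We form it over the disjoint union $M\sqcup N$. It then plays the role of the linking groupoid familiar from groupoid $C^*$-algebras (see \cite{SW}), but it is available before any equivalence of groupoids has been proved.

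\subsection*{The results}

\noindent\textbf{Theorem} (Garmendia--Zambon)\textbf{.}
\emph{Let $(M,\CF_M)$ and $(N,\CF_N)$ be Hausdorff Morita equivalent. Then $\CH(\CF_M)$ and $\CH(\CF_N)$ are Morita equivalent open topological groupoids, and their restrictions to corresponding leaves are Morita equivalent Lie groupoids. If $\CF_M$ is projective, then so is $\CF_N$, and the two holonomy groupoids are Morita equivalent Lie groupoids.}

\medskip
If $M\xleftarrow{\pi_M}P\xrightarrow{\pi_N}N$ is the equivalence, each $p\in P$ defines an arrow $b(p)\colon\pi_M(p)\to\pi_N(p)$. The isomorphism between the two pullback groupoids is
\[
(p,g,q)\longmapsto\bigl(p,\;b(p)\,g\,b(q)^{-1},\;q\bigr).
\]
Multiplicativity, bijectivity, continuity and smoothness are all read off from this formula. No atlas is pulled back, and \eqref{eq:pull} comes out as a special case.

We quote only basic facts on foliations and their leaves, the existence of path holonomy bisubmersions, and the existence of the Lie groupoid structures named in the theorem. None of these compares the groupoids of two foliations.

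\section{Bisubmersions}\label{sec:bisub}

In this section we prove that composing a bisubmersion with a span gives a bisubmersion, and we give a criterion for two points of bisubmersions to be equivalent.

Manifolds are Hausdorff, except for arrow spaces of Lie groupoids, and their components may have different dimensions. A \textbf{singular foliation} on $M$ is a locally finitely generated involutive submodule $\CF\subset\CX_c(M)$. For a submersion $\pi\colon P\to M$, the \textbf{pullback} $\pi^{-1}\CF$ consists of the $Y\in\CX_c(P)$ for which $d\pi(Y)$ is a finite sum $\sum_j f_j\,(X_j\circ\pi)$ with $f_j\in C_c^\infty(P)$ and $X_j\in\CF$. It is a singular foliation containing $\Gamma_c(\ker d\pi)$, and $(\pi\circ\rho)^{-1}\CF=\rho^{-1}\pi^{-1}\CF$ for any submersion $\rho$ to $P$ \cite[Props.~1.10, 1.11]{AS09}.

\begin{defi}
A \textbf{span} of $(M,\CF)$ is a manifold $U$ with submersions $\bt,\bs\colon U\to M$, not necessarily surjective, such that $\bs^{-1}\CF=\bt^{-1}\CF$. It is a \textbf{bisubmersion} if this module equals $\Gamma_c(\ker d\bs)+\Gamma_c(\ker d\bt)$.

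Exchanging $\bs$ and $\bt$ gives the \textbf{inverse} $U^{-1}$. The \textbf{composition} of two spans is
\[
U\circ V=\{(u,v):\bs(u)=\bt(v)\},\qquad \bt(u,v)=\bt(u),\quad\bs(u,v)=\bs(v).
\]
\end{defi}

It is shown in \cite[\S2]{AS09} that the composition of two bisubmersions is a bisubmersion. The observation behind our proof is that only one factor needs to be a bisubmersion.

\begin{lem}\label{lem:comp}
\begin{enumerate}
\item[(i)] A span is a bisubmersion if and only if every $X\in\CF$ has a $\bt$-lift $\vec X\in\Gamma(\ker d\bs)$.
\item[(ii)] If $V$ is a bisubmersion and $P$ is a span, then $V\circ P$ is a bisubmersion.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $U$ be a bisubmersion and let $Y$ be any $\bt$-lift of $X$. For $\rho\in C_c^\infty(U)$ we have $\rho Y\in\bt^{-1}\CF$, so $\rho Y=Y'+Y''$ with $d\bs(Y')=0$ and $d\bt(Y'')=0$. Then $Y'$ lifts $X$ wherever $\rho=1$. A partition of unity glues these local lifts.

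Conversely, assume that the lifts exist. If $Y\in\bt^{-1}\CF$ and $d\bt(Y)=\sum f_j\,(X_j\circ\bt)$, then $Y-\sum f_j\vec X_j\in\Gamma_c(\ker d\bt)$. Hence $\bt^{-1}\CF\subset\Gamma_c(\ker d\bs)+\Gamma_c(\ker d\bt)$. The opposite inclusion holds for every span.

(ii) The projections of $V\circ P$ to $V$ and $P$ are submersions, and $\bs\circ\pr_V=\bt\circ\pr_P$. Therefore
\[
\pr_V^{-1}\bt^{-1}\CF=\pr_V^{-1}\bs^{-1}\CF=\pr_P^{-1}\bt^{-1}\CF=\pr_P^{-1}\bs^{-1}\CF,
\]
so $V\circ P$ is a span. If $\vec X$ is a lift on $V$ as in (i), then $(\vec X,0)$ is such a lift on $V\circ P$.
\end{proof}

\begin{defi}
A \textbf{local morphism} between bisubmersions $U$ and $V$ is a smooth map from an open subset of $U$ to $V$ which commutes with $\bs$ and $\bt$. A point $u\in U$ \textbf{carries} a germ $f$ at $\bs(u)$ if $f=\bt\circ\sigma$ for some local section $\sigma$ of $\bs$ through $u$.
\end{defi}

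We do not ask $f$ to be a diffeomorphism, so every point carries some germ. For diffeomorphisms the next lemma is \cite[Cor.~2.11]{AS09}, and our flow argument is a variant of the one given there. A version for two foliated manifolds, phrased with transversals, is in \cite[App.~D]{LL}.

\begin{lem}\label{lem:carry}
Let $U,V$ be bisubmersions, $u\in U$ and $v\in V$. Some local morphism sends $u$ to $v$ if and only if $u$ and $v$ carry a common germ.
\end{lem}

\begin{proof}
A local morphism takes a section through $u$ to a section through $v$ which gives the same germ.

Conversely, let $\sigma,\tau$ be sections through $u,v$ with $\bt\circ\sigma=\bt\circ\tau$ near $x=\bs(u)=\bs(v)$. Choose $Y_1,\dots,Y_n\in\Gamma_c(\ker d\bs)$ on $U$ forming a frame of $\ker d\bs$ near $u$. They lie in $\bt^{-1}\CF$, so $d\bt(Y_i)=\sum_j a_{ij}\,(X_j\circ\bt)$ with $X_j\in\CF$. Take lifts $\vec X_j$ on $V$ as in Lemma~\ref{lem:comp}(i). The vector fields
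\[
W_i(u',v')=\Bigl(Y_i(u'),\ \sum_j a_{ij}(u')\,\vec X_j(v')\Bigr)
\]
on $U\times V$ are killed by the differentials of both source maps. They are also tangent to the closed submanifold $\{\bt(u')=\bt(v')\}$. Hence the maps defined near $(0,x)\in\RR^n\times M$ by the time one flow
\[
\bigl(\alpha(\lambda,y),\beta(\lambda,y)\bigr)=\exp\Bigl(\sum_i\lambda_iW_i\Bigr)\bigl(\sigma(y),\tau(y)\bigr)
\]
satisfy $\bs\circ\alpha=\bs\circ\beta$ and $\bt\circ\alpha=\bt\circ\beta$. The differential of $\alpha$ at $(0,x)$ is $(\lambda,\xi)\mapsto\sum\lambda_iY_i(u)+d\sigma(\xi)$, which is invertible. So $\beta\circ\alpha^{-1}$ is a local morphism sending $u$ to $v$.
\end{proof}

\section{The holonomy groupoid}\label{sec:hol}

Here we construct the groupoid of all bisubmersions and locate the holonomy groupoid inside it. Both groupoids are due to \cite{AS09}.

Put $\CF_x=\CF/I_x\CF$, where $I_x$ is the ideal of functions vanishing at $x$. Let $X_1,\dots,X_n\in\CF$ induce a basis of $\CF_x$. By \cite[Prop.~2.10(a)]{AS09}, a small neighbourhood of $(0,x)$ in $\RR^n\times M$ is a bisubmersion for
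\[
\bs(\lambda,y)=y,\qquad\bt(\lambda,y)=\exp\Bigl(\sum_i\lambda_iX_i\Bigr)(y).
\]
As usual, we choose it so that each nonempty fibre $\bs^{-1}(y)$ is connected and contains $(0,y)$, and call it a \textbf{path holonomy bisubmersion}. The points $(0,y)$ carry the identity.

Write $u\sim v$ when the conditions of Lemma~\ref{lem:carry} hold. The first condition is reflexive and transitive and the second is symmetric, so $\sim$ is an equivalence relation.

\begin{defi}
Let $\CG(\CF)$ be the set of classes $[u]$ of points of all bisubmersions. (It is a set, since one may restrict to open subsets of Euclidean spaces.) It has the finest topology for which all the maps $Q_U\colon U\to\CG(\CF)$, $u\mapsto[u]$, are continuous.
\end{defi}

Recall that a topological groupoid is \textbf{open} if its source and target maps are open.

\begin{prop}\label{prop:full}
The maps $Q_U$ are open, and $[u][v]=[(u,v)]$ makes $\CG(\CF)$ an open topological groupoid over $M$. The inverse of $Q_U(u)$ is $Q_{U^{-1}}(u)$.
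\end{prop}

\begin{proof}
The product makes sense by Lemma~\ref{lem:comp}(ii). Product and inverse respect local morphisms, and the product is associative. Let $1_x$ be the class of the points carrying the identity germ at $x$. If $u,v$ carry $f,g$ through sections $\sigma,\tau$, then $(u,v)$ carries $f\circ g$ through $(\sigma\circ g,\tau)$. Hence the $1_x$ are units. The point $(u,u)\in U^{-1}\circ U$ carries the identity through $(\sigma,\sigma)$. Applied to $U$ and to $U^{-1}$, this gives the inverse laws.

Let $A\subset U$ be open and suppose $Q_V(v)\in Q_U(A)$. A local morphism maps a neighbourhood of $v$ into $A$, so $Q_V^{-1}(Q_U(A))$ is open. Thus $Q_U$ is open.

Source and target are continuous and open because their composites with all the $Q_U$ are. Inversion composed with $Q_U$ is $Q_{U^{-1}}$, and the unit map is locally $y\mapsto[(0,y)]$, so both are continuous. Finally, $U\circ V$ is the preimage of the space of composable pairs under the open map $Q_U\times Q_V$. The resulting maps from the $U\circ V$ to that space are therefore open, and their images cover it. Their composites with the product are the $Q_{U\circ V}$, so the product is continuous.
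\end{proof}

\begin{defi}
Choose path holonomy bisubmersions whose sources cover $M$. The finite compositions of these and their inverses form a \textbf{path holonomy atlas} $\CU$. The \textbf{holonomy groupoid} is $\CH(\CF)=\bigl(\bigsqcup_{U\in\CU}U\bigr)/\!\sim$, with the quotient topology.
\end{defi}

Since the $Q_U$ are continuous and open, $\CH(\CF)$ is an open subgroupoid of $\CG(\CF)$ with the subspace topology. In particular it is an open topological groupoid.

For any topological groupoid $\CG$, let $C_x$ be the connected component of $1_x$ in $\bs^{-1}(x)$, and put $\CG^0=\bigcup_xC_x$. This is a subgroupoid, because right translation by $g\in C_x$ maps $C_{\bt(g)}$ onto $C_x$. The following standard coset argument takes the place of \cite[Prop.~4.1.16]{Gar}.

\begin{prop}\label{prop:comp}
For every path holonomy atlas, $\CH(\CF)=\CG(\CF)^0$.
\end{prop}

\begin{proof}
The generators $[(\lambda,y)]$ of $\CH(\CF)$ are connected to $[(0,y)]=1_y$ within a source fibre, so $\CH(\CF)\subset\CG(\CF)^0$. Conversely, the cosets $\CH(\CF)g$ partition each source fibre of $\CG(\CF)$ into open sets. Hence $C_x$ lies in the coset of $1_x$.
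\end{proof}

\section{Smooth structures}\label{sec:smooth}

We now recall the two smooth structures which appear in the theorem, and describe them without reference to an atlas.

The orbits of $\CH(\CF)$ are the leaves of $\CF$ \cite[Thm.~0.1]{AS09}. Each leaf $L$ is an \textbf{initial} submanifold: a smooth map to $M$ with values in $L$ is smooth as a map to $L$ \cite{Ste}. The foliation is \textbf{projective} if $\CF\cong\Gamma_c(A)$ as a module, for some vector bundle $A$. The smooth structures are the following.
\begin{enumerate}
\item[(S1)] For a leaf $L$, the restriction $\CH(\CF)_L$ is a Lie groupoid over $L$, for which the maps $Q_U\colon U\,{}_\bs\!\times_M L\to\CH(\CF)_L$ with $U\in\CU$ are submersions \cite{Deb13}, \cite[Def.~2.8]{AZ13}.
\item[(S2)] If $\CF$ is projective, then $\CH(\CF)$ is a Lie groupoid, for which the maps $Q_U$ with $U\in\CU$ are submersions \cite{Deb01}, \cite[\S3]{AS09}.
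\end{enumerate}

\begin{defi}
A map from a possibly non-Hausdorff manifold to $\CG(\CF)$ is a \textbf{plot} if it is locally of the form $Q_V\circ a$, with $a$ a smooth map to some bisubmersion $V$.
\end{defi}

Plots are continuous. Pointwise products and inverses of plots are plots, by the formulas of Proposition~\ref{prop:full}.

\begin{lem}\label{lem:plot}
A map into the Lie groupoid of \textup{(S1)} or \textup{(S2)} is smooth if and only if it is a plot.
\end{lem}

\begin{proof}
A smooth map lifts locally through the submersions $Q_U$, so it is a plot. Conversely, suppose $Q_V\circ a$ takes values in $\CH(\CF)$. Composing $a$ with a local morphism, we may assume locally that $V\in\CU$. This settles (S2). In case (S1) the map $\bs\circ a$ is smooth into the initial submanifold $L$, so $a$ is smooth into $V\,{}_\bs\!\times_ML$.
\end{proof}

\begin{lem}\label{lem:proj}
Let $\pi\colon P\to M$ be a surjective submersion. Then $\CF$ is projective if and only if $\pi^{-1}\CF$ is.
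\end{lem}

\begin{proof}
Vector fields $X_1,\dots,X_n\in\CF$ inducing a basis of $\CF_x$ generate $\CF$ near $x$ \cite[Prop.~1.5(a)]{AS09}. This gives the standard criterion that $\CF$ is projective exactly when $\dim\CF_x$ is locally constant. Indeed, in that case the $X_i$ induce a basis of each nearby fibre, so they generate freely; and conversely $\Gamma_c(A)_x\cong A_x$. Since $\pi$ is open and surjective, it now suffices to show that
\[
\dim(\pi^{-1}\CF)_p=\dim\CF_{\pi(p)}+\dim\ker d_p\pi .
\]
Take coordinates with $\pi(y,z)=y$ and $p=(x,0)$. The $X_i$ and the $\partial_{z_j}$ generate $\pi^{-1}\CF$ near $p$. In any relation $\sum a_iX_i+\sum c_j\partial_{z_j}=0$ near $p$ we have $c_j=0$, and setting $z=0$ gives $a_i(p)=0$. So these generators induce a basis of $(\pi^{-1}\CF)_p$.
\end{proof}

\section{Morita equivalence of holonomy groupoids}\label{sec:ME}

In this section we prove the theorem. We use the definitions of \cite{GZ,Gar}.

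\begin{defi}
A \textbf{Hausdorff Morita equivalence} between $(M,\CF_M)$ and $(N,\CF_N)$ is a manifold $P$ with surjective submersions $\pi_M\colon P\to M$ and $\pi_N\colon P\to N$, both with connected fibres, satisfying $\pi_M^{-1}\CF_M=\pi_N^{-1}\CF_N$. Leaves $L_M$ and $L_N$ \textbf{correspond} if they have the same preimage in $P$.
\end{defi}

\begin{defi}
The \textbf{pullback} of a groupoid $\CG\rightrightarrows M$ by $\pi\colon P\to M$ is the groupoid
\[
\pi^{-1}\CG=\{(p,g,q)\in P\times\CG\times P:\ \pi(p)=\bt(g),\ \bs(g)=\pi(q)\}
\]
over $P$, with product $(p,g,q)(q,h,r)=(p,gh,r)$. Two open topological groupoids are \textbf{Morita equivalent} if they have isomorphic pullbacks along continuous open surjections from a common space. For Lie groupoids one asks for surjective submersions from a common manifold, and for an isomorphism of Lie groupoids.
\end{defi}

\begin{thm}\label{thm:main}
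Let $(P,\pi_M,\pi_N)$ be a Hausdorff Morita equivalence between $(M,\CF_M)$ and $(N,\CF_N)$.
\begin{enumerate}
\item[(i)] There is a canonical isomorphism $\pi_M^{-1}\CH(\CF_M)\cong\pi_N^{-1}\CH(\CF_N)$ of topological groupoids over $P$. Thus $\CH(\CF_M)$ and $\CH(\CF_N)$ are Morita equivalent open topological groupoids.
\item[(ii)] Each leaf $L_M$ corresponds to a unique leaf $L_N$, and the Lie groupoids $\CH(\CF_M)_{L_M}$ and $\CH(\CF_N)_{L_N}$ are Morita equivalent. Their isotropy Lie groups are isomorphic.
\item[(iii)] If $\CF_M$ is projective, then so is $\CF_N$, and the Lie groupoids $\CH(\CF_M)$ and $\CH(\CF_N)$ are Morita equivalent.
\end{enumerate}
\end{thm}

\begin{proof}
Give $M\sqcup N$ the foliation $\CF=\CF_M\oplus\CF_N$. The restrictions of $\CG(\CF)$ to the open sets $M$ and $N$ are $\CG(\CF_M)$ and $\CG(\CF_N)$, with the same topologies and plots. By hypothesis, $P$ with $\bs=\pi_M$ and $\bt=\pi_N$ is a span of $(M\sqcup N,\CF)$.

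(i) Given $p\in P$, choose a path holonomy bisubmersion $V$ of $\CF_N$ containing $(0,\pi_N(p))$. By Lemma~\ref{lem:comp}(ii), $V\circ P$ is a bisubmersion. Set
\[
b(p)=Q_{V\circ P}\bigl((0,\pi_N(p)),\,p\bigr)\in\CG(\CF).
\]
This is an arrow from $\pi_M(p)$ to $\pi_N(p)$. Its representative carries $\pi_N\circ\sigma$ for any local section $\sigma$ of $\pi_M$ through $p$, so $b(p)$ does not depend on $V$. One $V$ serves for all points near $p$, so $b$ is a plot, and in particular continuous. Therefore
\begin{equation}\label{eq:conj}
\Psi\colon\pi_M^{-1}\CG(\CF_M)\to\pi_N^{-1}\CG(\CF_N),\qquad
(p,g,q)\mapsto\bigl(p,\;b(p)\,g\,b(q)^{-1},\;q\bigr)
\end{equation}
is an isomorphism of topological groupoids, with inverse $(p,h,q)\mapsto(p,\,b(p)^{-1}h\,b(q),\,q)$.

An isomorphism preserves the subgroupoids $(-)^0$, so it remains to identify them. The source fibre of $\pi_M^{-1}\CG(\CF_M)$ at $q$ projects onto the source fibre of $\CG(\CF_M)$ at $\pi_M(q)$. This projection is a base change of $\pi_M$, so it is a continuous open surjection with connected fibres. For such a map, the connected components of the domain are the preimages of those of the codomain. With Proposition~\ref{prop:comp} we get
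\[
\bigl(\pi_M^{-1}\CG(\CF_M)\bigr)^0=\pi_M^{-1}\bigl(\CG(\CF_M)^0\bigr)=\pi_M^{-1}\CH(\CF_M),
\]
and likewise for $N$. So $\Psi$ restricts to the required isomorphism.

(ii) The two groupoids in (i) have the same orbits in $P$, and these orbits are the preimages of leaves. So $\widehat L:=\pi_M^{-1}(L_M)$ equals $\pi_N^{-1}(L_N)$ for a unique leaf $L_N$. The two manifold structures $P\times_ML_M$ and $P\times_NL_N$ on $\widehat L$ are both initial in $P$, so they agree. Hence $\widehat L$ has surjective submersions onto $L_M$ and $L_N$, and $\Psi$ restricts to an isomorphism between the pullbacks of $\CH(\CF_M)_{L_M}$ and $\CH(\CF_N)_{L_N}$ to $\widehat L$.

On the first of these Lie groupoids the projections $p,g,q$ are smooth. By Lemma~\ref{lem:plot}, $b(p)\,g\,b(q)^{-1}$ is then a product of three plots, and by the same lemma it is smooth. The same holds for the inverse map. Fixing $p=q$ gives the isomorphism $g\mapsto b(p)\,g\,b(p)^{-1}$ of isotropy Lie groups.

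(iii) Lemma~\ref{lem:proj}, applied to $\pi_M$ and to $\pi_N$, shows that $\CF_N$ is projective. Both groupoids in (i) are then Lie groupoids. As in (ii), Lemma~\ref{lem:plot} shows that $\Psi$ and $\Psi^{-1}$ are smooth on them.
\end{proof}

Taking $N=P$ and $\pi_N=\mathrm{id}_P$, we recover \cite[Thm.~4.3.1]{Gar} and its smooth versions.

\begin{cor}
For a surjective submersion $\pi\colon P\to M$ with connected fibres there is a canonical isomorphism of topological groupoids $\pi^{-1}\CH(\CF)\cong\CH(\pi^{-1}\CF)$. It is a Lie groupoid isomorphism over each leaf, and over all of $P$ when $\CF$ is projective.\qed
\end{cor}

\begin{rem}
The thesis also contains a separate result on quotients \cite[Thm.~5.1.3]{Gar}, which we do not treat. For $\pi$ as in the corollary and $\CF+\Gamma_c(\ker d\pi)=\pi^{-1}\CF_M$, it asserts that there is a surjective morphism $\CH(\CF)\to\CH(\CF_M)$ covering $\pi$. Surjectivity needs a further hypothesis. Take $P=\{(x,y)\in\RR^2:|x-y|<1\}$, $\pi(x,y)=x$, and $\CF$ generated by $\partial_x$. Then $\CH(\CF_M)$ is the pair groupoid of $\RR$, whereas every arrow of $\CH(\CF)$ changes $x$ by less than $2$.
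\end{rem}

\begin{thebibliography}{Deb13}

\bibitem[AS09]{AS09}
I.~Androulidakis and G.~Skandalis.
The holonomy groupoid of a singular foliation.
\emph{J. Reine Angew. Math.}, 626:1--37, 2009.

\bibitem[AS19]{AS19}
I.~Androulidakis and G.~Skandalis.
A Baum--Connes conjecture for singular foliations.
\emph{Ann. K-Theory}, 4:561--620, 2019. Numbering as in arXiv:1509.05862.

\bibitem[AZ13]{AZ13}
I.~Androulidakis and M.~Zambon.
Smoothness of holonomy covers for singular foliations and essential isotropy.
\emph{Math. Z.}, 275(3-4):921--951, 2013.

\bibitem[Deb01]{Deb01}
C.~Debord.
Holonomy groupoids of singular foliations.
\emph{J. Differential Geom.}, 58(3):467--500, 2001.

\bibitem[Deb13]{Deb13}
C.~Debord.
Longitudinal smoothness of the holonomy groupoid.
\emph{C. R. Math. Acad. Sci. Paris}, 351(15-16):613--616, 2013.

\bibitem[Gar19]{Gar}
A.~Garmendia.
\emph{Groupoids and singular foliations}.
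PhD thesis, KU Leuven, 2019. arXiv:2107.10502.

\bibitem[GV22]{GV}
A.~Garmendia and J.~Villatoro.
Integration of singular foliations via paths.
\emph{Int. Math. Res. Not.}, 2022. arXiv:1912.02148.

\bibitem[GZ19]{GZ}
A.~Garmendia and M.~Zambon.
Hausdorff Morita equivalence of singular foliations.
\emph{Ann. Global Anal. Geom.}, 55(1):99--132, 2019.

\bibitem[LL25]{LL}
C.~Laurent-Gengoux and R.~Louis.
The holonomy Lie $\infty$-groupoid of a singular foliation I.
arXiv:2503.23871, 2025.

\bibitem[Ste74]{Ste}
P.~Stefan.
Accessible sets, orbits, and foliations with singularities.
\emph{Proc. London Math. Soc. (3)}, 29:699--713, 1974.

\bibitem[SW12]{SW}
A.~Sims and D.~P. Williams.
Renault's equivalence theorem for reduced groupoid $C^*$-algebras.
\emph{J. Operator Theory}, 68(1):223--239, 2012.

\end{thebibliography}
\end{document}
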